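\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{alg}[prop]{Algorithm}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Pathwise regularity of martensitic avalanches]{On the pathwise regularity of mechanically compatible martensitic avalanches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Della Porta, R\"uland, Taylor and Zillinger introduced two random algorithms which fill a square with stress-free martensitic plates. They proved that both converge almost surely to solutions of the two-well problem with higher Sobolev regularity. We give a short proof of this theorem. It rests on one deterministic inequality for the area of a rectangle divided by a small power of its shorter side, and involves no expected values. The proof yields a Sobolev bound which does not depend on the outcome, and it also applies when the cut-off for degenerate rectangles is removed.
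\end{abstract}

\maketitle

\section{Introduction}

When a shape-memory alloy is cooled, its austenite phase gives way to several variants of martensite. In the variational theory of this transformation \cite{BJ92}, a deformation $y$ is stress-free if $\nabla y$ takes values in the set $K$ of energy wells. The transformation itself proceeds in bursts: thin plates nucleate and grow until they meet earlier plates. Random geometric models of this process were studied in \cite{BCH15,CH18,TIVP17}.

Della Porta, R\"uland, Taylor and Zillinger \cite{DRTZ21} made such models mechanically compatible by placing an exact solution of $\nabla y\in K$ on each plate. Their main theorem states that the resulting microstructure almost surely fills the sample and has fractional Sobolev regularity. The purpose of this article is to give a simpler proof, which shows that the theorem has very little to do with randomness.

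\subsection{The model and the main result}

Let $\Omega=(0,1)^2$, $\gamma>0$ and
\begin{equation}\label{eq:K}
K=SO(2)\begin{pmatrix}1&\gamma\\0&1\end{pmatrix}\cup
SO(2)\begin{pmatrix}1&-\gamma\\0&1\end{pmatrix}.
\end{equation}
We write $\inte K^{qc}$ for the interior of the quasiconvex hull of $K$, relative to $\{\det=1\}$. The algorithms of \cite{DRTZ21} start from $y_0=Mx$ and insert horizontal and vertical plates of aspect ratio $\delta\in(0,1)$ at random into the untransformed region. In each step, Model A inserts a plate into every component of this region, and Model B inserts a single plate. The deformations on the plates are convex integration solutions from \cite{DPR20}, which come with a regularity threshold $\theta_0=\theta_0(K)>0$. The definitions are recalled in Section \ref{sec:models}.

The following result contains \cite[Theorem 1]{DRTZ21}.

\begin{thm}\label{thm:main}
Let $K$ be as in \eqref{eq:K}, let $M\in\inte K^{qc}$, and let $s\in(0,1)$, $p\in(1,\infty)$ satisfy
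\[
sp<\min\{\theta_0,\ \delta,\ 1/2\}.
\]
Let $\{y_k\}$ be generated by Algorithm \ref{alg:A} or \ref{alg:B}, and let $\mu$ be the law of the random choices. For every outcome of Algorithm \ref{alg:A}, and for $\mu$-almost every outcome of Algorithm \ref{alg:B}, the sequence $y_k$ converges in $W^{1,1}(\Omega;\R^2)$ and in $W^{1+s,p}(\Omega;\R^2)$. Its limit $y$ belongs to $W^{1,\infty}(\Omega;\R^2)\cap W^{1+s,p}(\Omega;\R^2)$ and solves
\begin{equation}\label{eq:incl}
\nabla y\in K\ \text{ a.e. in }\Omega,\qquad y=Mx\ \text{ on }\partial\Omega .
\end{equation}
Moreover, $\|\nabla y\|_{W^{s,p}(\Omega)}$ is bounded independently of the outcome.
\end{thm}

The idea is as follows. Put $\theta=sp$, and assign to a rectangle $R$ with shorter side $w(R)$ the cost
\[
\Phi(R)=|R|\,w(R)^{-\theta}.
\]
Up to a constant, this bounds the contribution of a plate $R$ to the $W^{s,p}$ integral of $\nabla y$. Now insert a plate into a rectangle, in units in which the plate has length one. The plate removes area $\delta$. Each of the two remaining pieces, however thin, costs at most $\theta/2$ more than its area. So for $\theta<\delta$ the cost of the untransformed region drops, by a fixed fraction of the cost of the plate. The costs of all plates are therefore summable, wherever the plates are put.

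\subsection{Context}

Lipschitz solutions of \eqref{eq:incl} go back to M\"uller and \v{S}ver\'ak \cite{MS99}. R\"uland, Zillinger and Zwicknagl \cite{RZZ16,RZZ18} obtained higher Sobolev regularity of convex integration solutions by interpolating between $L^1$ and $BV$. Della Porta and R\"uland \cite{DPR20} carried this out for \eqref{eq:K}. Their solutions are part of the definition of the models, and we take them as given, just as \cite{DRTZ21} does.

The only earlier proof of convergence and regularity for these models that we know of is the one in \cite[Sections 5--7]{DRTZ21}. It establishes a decay rate for the expected untransformed area, with a separate time-doubling argument for Model B. It balances this rate against the number of plates to estimate expected Sobolev norms of increments, and then passes to almost sure statements by a Borel--Cantelli argument. Here these steps are replaced by Lemma \ref{lem:key} and a telescoping sum, for both models at once. We do not recover the rates of convergence found along the way in \cite{DRTZ21}, which are not part of its main theorem.

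The new ingredient is Lemma \ref{lem:key}. The splitting of the Sobolev integral over the plates (Lemma \ref{lem:glue}) and the estimate for a single building block (Lemma \ref{lem:block}) follow \cite[Section 6]{DRTZ21}. Lemma \ref{lem:int} is a standard inequality, used for this purpose in \cite{RZZ16}. We include the short proofs of all three. The sum of $\Phi$ over a family of rectangles is the weighted total perimeter which Tao \cite{T22} used to control the leftover rectangles in a square packing problem. Sums of powers of fragment sizes are also a classical tool in fragmentation theory \cite{B06}.

\subsection{Outline of the article}

Sections \ref{sec:notation} and \ref{sec:models} fix the notation and the models. The proof of Theorem \ref{thm:main} occupies Sections \ref{sec:conv} and \ref{sec:reg}. Section \ref{sec:tail} and the appendix contain complements.

\section{Notation}\label{sec:notation}

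We fix $M,s,p$ as in Theorem \ref{thm:main} and set $\theta=sp$. Rectangles are open and axis-parallel. Constants $C$ never depend on the rectangle, the step or the outcome. We write
\begin{itemize}
\item $w(R)$ for the length of the shorter side of $R$, and $\Phi(R)=|R|\,w(R)^{-\theta}$, with $\Phi(\emptyset)=0$;
\item $\cV_k$ for the untransformed region after step $k$, and $\cC_k$ for the finite set of its connected components, which are rectangles;
\item $\cP_k$ for the set of plates inserted up to step $k$, and $\cP=\bigcup_k\cP_k$;
\item $[f]_U$ for the $W^{s,p}(U)$ seminorm,
\[
[f]_U^p=\int_U\int_U\frac{|f(x)-f(x')|^p}{|x-x'|^{2+\theta}}\,dx\,dx' .
\]
\end{itemize}
Since $2|R|/w(R)\le\Per(R)\le4|R|/w(R)$, we have
\begin{equation}\label{eq:per}
\Phi(R)\le|R|^{1-\theta}\Per(R)^\theta\le4\Phi(R).
\end{equation}

\section{The models}\label{sec:models}

The deformations on the plates come from the following result, which we state for rectangles.

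\begin{thm}[{\cite[Theorem 1]{DPR20}}]\label{thm:DPR}
There is $\theta_0\in(0,1)$, depending only on $K$, with the following property. If $M\in\inte K^{qc}$, $s\in(0,1)$, $p\in(1,\infty)$ and $sp<\theta_0$, then every rectangle $R$ carries a map $z_R\in W^{1,\infty}(R;\R^2)\cap W^{1+s,p}(R;\R^2)$ with $\nabla z_R\in K$ a.e.\ in $R$ and $z_R=Mx$ on $\partial R$.
\end{thm}

These \emph{building blocks} $z_R$ are not unique. In \cite{DRTZ21} they are the particular maps constructed in \cite{DPR20}, and we check in Lemma \ref{lem:block} that these satisfy
\begin{equation}\label{eq:block}
[\nabla z_R]_R^p\le C\,\Phi(R)\qquad\text{for all rectangles }R.
\end{equation}
Our proof applies equally to any other choice of blocks with this property. The appendix derives such a choice from the statement of Theorem \ref{thm:DPR} alone.

A \emph{nucleation} in an untransformed rectangle $D$, at a point $x\in D$, is the following operation. Independently of all other choices, pick the horizontal direction with probability $q\in(0,1)$, and the vertical direction otherwise. Let $a$ be the side length of $D$ in this direction and $b$ the other side length.
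\begin{itemize}
\item If $\delta a<b$, the plate $B$ is the strip of length $a$ and thickness $\delta a$ which crosses $D$ in the chosen direction. Its centre line passes through $x$, unless it has to be shifted to fit into $D$.
\item If $\delta a\ge b$, the plate is $B=D$.
\end{itemize}
Then $\overline B$ is removed from the untransformed region, and on $B$ the deformation is replaced by $z_B$.

Both algorithms start from $\cV_0=\Omega$ and $y_0=Mx$. If $\cV_k$ becomes empty, nothing changes afterwards.

\begin{alg}[Model A]\label{alg:A}
In step $k\ge1$, nucleate in every $D\in\cC_{k-1}$, at a point chosen uniformly in $D$, independently for different $D$.
\end{alg}

\begin{alg}[Model B]\label{alg:B}
In step $k\ge1$, choose one point uniformly in $\cV_{k-1}$, and nucleate at this point in the component which contains it.
\end{alg}

In both models the plates are pairwise disjoint, and $y_k$ equals $z_B$ on each $B\in\cP_k$ and $Mx$ elsewhere. We use only one fact about the plate $B\subset D$: either $B=D$, or, after a translation and possibly an exchange of the axes,
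\begin{equation}\label{eq:plate}
D=(0,a)\times(0,b),\qquad B=(0,a)\times(b_1,b_1+t),\qquad t\ge\delta a .
\end{equation}
In the algorithms $t=\delta a$. Larger $t$ will occur in Section \ref{sec:tail}.

\section{Convergence of the algorithms}\label{sec:conv}

\begin{lem}\label{lem:key}
Let $B$ be a plate inserted into $D$, and let $D_1,D_2$ be the two, possibly empty, rectangles which remain. Then
\[
(\delta-\theta)\,\Phi(B)+\Phi(D_1)+\Phi(D_2)\le\Phi(D).
\]
\end{lem}

\begin{proof}
This is clear if $B=D$, so assume \eqref{eq:plate}. As $\Phi$ is homogeneous under dilations, we may take $a=1$. Write $b=b_1+t+b_2$. A rectangle with sides $1$ and $r$ has cost $\varphi(r)=\max\{r,r^{1-\theta}\}$. Since $\theta<1/2$, the weighted arithmetic-geometric mean inequality gives
\[
r^{1-\theta}\le(1-2\theta)\,r+2\theta\sqrt r=r+2\theta(\sqrt r-r)\le r+\theta/2 .
\]
Thus $r\le\varphi(r)\le r+\theta/2$ for all $r\ge0$, and so
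\[
\Phi(D)-\Phi(D_1)-\Phi(D_2)\ge b-(b_1+\theta/2)-(b_2+\theta/2)=t-\theta .
\]
Finally, $t\ge\delta$ implies both $t-\theta\ge(\delta-\theta)\,t/\delta$ and $\Phi(B)=t\min\{1,t\}^{-\theta}\le t/\delta$.
\end{proof}

Summing over all nucleations up to step $k$, we obtain, for both models and every outcome,
\begin{equation}\label{eq:sum}
(\delta-\theta)\sum_{B\in\cP_k}\Phi(B)+\sum_{D\in\cC_k}\Phi(D)\le\Phi(\Omega)=1 .
\end{equation}
The second sum gives convergence, and the first gives regularity.

\begin{prop}\label{prop:conv}
For every outcome of Model A and almost every outcome of Model B, we have $|\cV_k|\to0$, and $y_k$ converges in $W^{1,p}(\Omega;\R^2)$ to a Lipschitz solution $y$ of \eqref{eq:incl}.
\end{prop}

\begin{proof}
We first note that every component of every $\cV_k$ eventually receives a plate. In Model A this happens in the next step. In Model B, condition on the first $k$ steps and let $D\in\cC_k$. Until $D$ is chosen, it is chosen in each step with conditional probability at least $|D|$. So it survives $n$ further steps with probability at most $(1-|D|)^n$, which tends to zero. As each $\cC_k$ is finite, the claim holds almost surely for all $k$. This is our only use of probability.

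Fix such an outcome and $\varepsilon>0$. A component $D$ with $w(D)\ge\varepsilon$ receives a plate of area at least $\delta\varepsilon^2$. The plates are disjoint, so only finitely many such components ever occur, and for large $k$ all of them have disappeared. Then \eqref{eq:sum} gives
\[
|\cV_k|=\sum_{D\in\cC_k}w(D)^\theta\,\Phi(D)\le\varepsilon^\theta .
\]
Hence $|\cV_k|\to0$.

Since $z_B=Mx$ on $\partial B$, we have $y_k-Mx\in W_0^{1,p}(\Omega;\R^2)$. The gradients $\nabla y_k$ take values in the bounded set $K\cup\{M\}$, and for $l\ge k$ we have $\nabla y_l=\nabla y_k\in K$ a.e.\ in $\Omega\setminus\cV_k$. Thus $\|\nabla y_l-\nabla y_k\|_{L^p}^p\le C|\cV_k|$. By Poincar\'e's inequality, $y_k$ converges in $W^{1,p}$ to a map $y$ with boundary values $Mx$. For every $k$ we have $\nabla y=\nabla y_k\in K$ a.e.\ in $\Omega\setminus\cV_k$. Therefore $\nabla y\in K$ a.e.\ in $\Omega$, and in particular $y$ is Lipschitz.
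\end{proof}

\section{Regularity of the solutions}\label{sec:reg}

It remains to bound the seminorm of $\nabla y$ by the first sum in \eqref{eq:sum}. We write $\|Df\|$ for the total variation of $f$ on $\R^2$.

\begin{lem}\label{lem:int}
Every bounded $f\in BV(\R^2)$ satisfies
$[f]_{\R^2}^p\le C\|f\|_{L^\infty}^{p-1}\|f\|_{L^1}^{1-\theta}\|Df\|^\theta$.
\end{lem}

\begin{proof}
For $h\in\R^2$ we have
\[
\int_{\R^2}|f(x+h)-f(x)|^p\,dx\le(2\|f\|_{L^\infty})^{p-1}\min\bigl\{2\|f\|_{L^1},\ |h|\,\|Df\|\bigr\}.
\]
Divide by $|h|^{2+\theta}$ and integrate, using
\[
\int_{\R^2}\frac{\min\{\alpha,\beta|h|\}}{|h|^{2+\theta}}\,dh=\frac{2\pi}{\theta(1-\theta)}\,\alpha^{1-\theta}\beta^\theta\qquad(\alpha,\beta\ge0).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:glue}
Let $f\in L^\infty(\R^2)$ vanish a.e.\ outside the union of countably many disjoint rectangles $R_i$. Then
\[
[f]_{\R^2}^p\le\sum_i\Bigl([f]_{R_i}^p+C\|f\|_{L^\infty}^p\,\Phi(R_i)\Bigr).
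\]
\end{lem}

\begin{proof}
A pair $(x,x')$ contributes to the left-hand side only if some $R_i$ contains both points or exactly one of them. For given $i$, the pairs of the first kind contribute $[f]_{R_i}^p$. Those of the second kind contribute at most $(2\|f\|_{L^\infty})^p[\mathbf 1_{R_i}]_{\R^2}^p$. By Lemma \ref{lem:int} and \eqref{eq:per}, $[\mathbf 1_{R_i}]_{\R^2}^p\le C\Phi(R_i)$.
\end{proof}

We next verify \eqref{eq:block}, from the same input as in \cite{DRTZ21}. The map $z_R$ of \cite{DPR20} is the limit of piecewise affine maps $u_n$ with gradients in the bounded set $K^{qc}$ and with $u_0=Mx$. The increments $g_n=\nabla u_{n+1}-\nabla u_n$, extended by zero outside $R$, satisfy
\begin{equation}\label{eq:DPR}
\|g_n\|_{L^1}\le Cc^n|R|,\qquad\|Dg_n\|\le C\Lambda^n\Per(R).
\end{equation}
Here $0<c<1<\Lambda$ depend only on $K$, the constant $C$ depends only on $K$ and $M$, and $\theta_0$ is chosen so that $c^{1-\theta_0}\Lambda^{\theta_0}\le1$. These are the $L^1$ and $BV$ estimates behind Theorem \ref{thm:DPR}; see \cite[Proposition 7.1 and Lemma 7.1]{DPR20}, with the dependence on the domain as recorded in \cite[Section 6]{DRTZ21}. The extension by zero adds at most $C\Per(R)$ to the variation.

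\begin{lem}\label{lem:block}
The building blocks of \cite{DPR20} satisfy \eqref{eq:block}.
\end{lem}

\begin{proof}
We have $\nabla z_R=M+\sum_ng_n$ a.e.\ in $R$. Minkowski's inequality, Lemma \ref{lem:int}, \eqref{eq:DPR} and \eqref{eq:per} yield
\[
[\nabla z_R]_R\le\sum_{n\ge0}[g_n]_{\R^2}\le C\,\Phi(R)^{1/p}\sum_{n\ge0}\bigl(c^{1-\theta}\Lambda^\theta\bigr)^{n/p}.
\]
The series converges because $\theta<\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix an outcome for which Proposition \ref{prop:conv} holds. Then $y_k\to y$ in $W^{1,p}$, hence in $W^{1,1}$, and $y$ is a Lipschitz solution of \eqref{eq:incl}. The function $\nabla y-\nabla y_k$ is bounded by a constant depending only on $K$ and $M$. It equals $\nabla z_B-M$ on each $B\in\cP\setminus\cP_k$ and vanishes a.e.\ elsewhere. Extending it by zero and using Lemma \ref{lem:glue}, \eqref{eq:block} and \eqref{eq:sum}, we find
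\[
[\nabla y-\nabla y_k]_\Omega^p\le C\sum_{B\in\cP\setminus\cP_k}\Phi(B)\le\frac{C}{\delta-\theta}.
\]
As $\nabla y_0$ is constant, the case $k=0$ shows that $y\in W^{1+s,p}(\Omega;\R^2)$, with a bound independent of the outcome. The sum is the tail of a convergent series, so $y_k\to y$ in $W^{1+s,p}(\Omega;\R^2)$.
\end{proof}

\begin{rmk}
No range of exponents is lost in comparison with \cite{DRTZ21}. For Model A, the proof given there requires $\theta<\theta_0$ and $2^\theta\tilde c_A^{\,1-\theta}<1$, where
\[
\tilde c_A=1-\delta\min\{q,1-q\}\ge1-\delta/2\ge2^{-\delta}.
\]
This forces $\theta<\delta/(1+\delta)<\min\{\delta,1/2\}$. The condition used there for Model B is more restrictive still. Both thresholds tend to zero as $q\to0$ or $q\to1$, whereas the one in Theorem \ref{thm:main} does not depend on $q$.
\end{rmk}

\section{On large aspect ratios}\label{sec:tail}

The rule $B=D$ for $\delta a\ge b$ is a cut-off which transforms a very long rectangle in a single step. It can be dropped, so that all plates have aspect ratio exactly $\delta$.

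\begin{cor}\label{cor:tail}
Modify either algorithm by taking as the plate, whenever $\delta a\ge b$, any subrectangle of $D$ with sides $\delta^{-1}b$ and $b$. Then Theorem \ref{thm:main} remains true.
\end{cor}

\begin{proof}
Such a plate spans the side of $D$ of length $b$, and its other side has length $\delta^{-1}b\ge\delta b$. So \eqref{eq:plate} holds with the roles of $a$ and $b$ exchanged, and the proof applies unchanged.
\end{proof}

A version of this modification is studied for Model A in \cite[Section 8]{DRTZ21}, with $q=1/2$, small $\delta$ and an additional subdivision of certain rectangles into quadrants. There, tail estimates on the aspect ratios are used to prove exponential decay of the expected untransformed area. Corollary \ref{cor:tail} gives no rate, but it shows that none of these restrictions is needed for convergence and regularity.

\appendix
\section{A covering result}

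The estimates \eqref{eq:DPR} served only to treat the particular blocks used in \cite{DRTZ21}. If one is free to choose the blocks, a single solution on the unit square suffices.

\begin{lem}
Let $u$ be any map provided by Theorem \ref{thm:DPR} on $\Omega$. Then rescaled copies of $u$ can be assembled into building blocks $z_R$ which satisfy \eqref{eq:block}.
\end{lem}

\begin{proof}
Let $R$ have sides $L\ge w$. As in Euclid's algorithm, repeatedly cut a largest possible square $Q_i=x_i+\ell_i\Omega$ off one end of the remaining rectangle. Then $\ell_i\le w$. The $i$-th cut lowers the sum of the two side lengths by $\ell_i$, so $\sum_i\ell_i\le2L$. Before the $i$-th cut the remaining area is at most $L\ell_i$, so the squares cover $R$ up to a null set. Moreover,
\[
\sum_i\Phi(Q_i)=\sum_i\ell_i^{2-\theta}\le2Lw^{1-\theta}=2\Phi(R).
\]
Set $z_R(x)=Mx_i+\ell_i\,u((x-x_i)/\ell_i)$ on $Q_i$, and $z_R(x)=Mx$ elsewhere. The pieces are uniformly Lipschitz and equal $Mx$ on $\partial Q_i$. Hence $z_R$ is Lipschitz, $z_R=Mx$ on $\partial R$, and $\nabla z_R\in K$ a.e.\ in $R$. By scaling, $[\nabla z_R]_{Q_i}^p=\Phi(Q_i)[\nabla u]_\Omega^p$. Lemma \ref{lem:glue}, applied to $\nabla z_R-M$, now gives \eqref{eq:block}.
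\end{proof}

\end{document}
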